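\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fc}{\mathfrak c}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\plog}{\operatorname{polylog}}

\title[Nearly square L\'evy matrices]{The Bai--Yin law and a localization transition for nearly square L\'evy matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\in\mathbb R^{N\times n}$ have i.i.d.\ symmetric entries with $\PP(|x_{ij}|>t)\sim t^{-\alpha}$, $\alpha\in(0,2)$. The size of its smallest singular value is known for square stable matrices and, up to a power of $\log n$, when $N/n$ stays away from one. The two answers differ by a factor of almost $n$. We determine $\sigma_{min}(X)$ to first order, with an explicit constant, throughout the intermediate range $(\log n)^2\ll N-n\ll n$. Writing $\epsilon=N/n-1$, we find a sharp transition at an explicit value $\epsilon_c\asymp(\log n)^{-(2-\alpha)/\alpha}$. Below it, $\sigma_{min}(X)\sim K_\alpha n^{1/\alpha}\epsilon$ and the bottom singular vector has no large coordinate. Above it, $\sigma_{min}(X)\sim K_\alpha n^{1/\alpha}\sqrt{\epsilon_c(2\epsilon-\epsilon_c)}$, and a fraction $2(\epsilon-\epsilon_c)/(2\epsilon-\epsilon_c)$ of the mass of this vector sits on $n^{o(1)}$ coordinates.
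\end{abstract}

\maketitle

\section{Introduction}

Let $X=(x_{ij})\in\mathbb R^{N\times n}$, $N\geq n$, have i.i.d.\ entries, and let $\sigma_{min}(X)$ be its smallest singular value. For centered entries of unit variance and $N/n\to\mathbf a>1$, one has $n^{-1/2}\sigma_{min}(X)\to\sqrt{\mathbf a}-1$. This is due to Bai and Yin \cite{BY} under a fourth moment assumption and to Tikhomirov \cite{T15} in general. For sub-Gaussian entries, Rudelson and Vershynin \cite{RV} proved that $\sigma_{min}(X)\gtrsim\sqrt N-\sqrt{n-1}$ for all $N\geq n$. A single expression therefore connects tall matrices to square ones.

For L\'evy matrices, whose entries have a tail of index $\alpha\in(0,2)$, only the two ends of this picture are available. In the tall case the moment-free bound $c\sqrt n$ of \cite{T16} is far from the truth, as the following result shows. Its upper bound is due to Bao, Lee and Xu, and its lower bound to Han.

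\begin{theorem}[\cite{BLX,Han}]\label{thm:han}
Let $N=\lceil\delta n\rceil$ with $\delta>1$, and let the entries be symmetric with $\PP(|x_{ij}|\geq t)\asymp t^{-\alpha}$. With probability tending to one,
$$c\,n^{1/\alpha}(\log n)^{\frac{2(\alpha-2)}{\alpha}}\leq\sigma_{min}(X)\leq C n^{1/\alpha}(\log n)^{\frac{\alpha-2}{2\alpha}}.$$
\end{theorem}

The square case was treated by Louvaris.

\begin{theorem}[\cite{Lou}]
Let $N=n$ and let the entries be symmetric $\alpha$-stable. For $\alpha$ outside a countable set, a constant multiple of $n^{1-1/\alpha}\sigma_{min}(X)$ converges in law, with the same limit as for real Gaussian matrices.
\end{theorem}

These theorems point to different mechanisms. A square L\'evy matrix behaves like a Gaussian one and has a delocalized bottom singular vector \cite{Lou}. For a tall one the upper bound comes from exceptionally short columns, and most of the mass of this vector lies on $O(n/\log n)$ coordinates \cite{BLX}. We are not aware of an earlier estimate of the right order when $N-n\to\infty$ and $N/n\to1$. In this paper we locate the passage from one mechanism to the other and compute $\sigma_{min}(X)$ across it.

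\subsection{The smallest singular value}
We assume throughout that $x_{11}$ is symmetric, that $\alpha\in(0,2)$, and that
\begin{equation}\label{hyp}
\lim_{t\to\infty}t^\alpha\,\PP(|x_{11}|>t)=1,\qquad \epsilon:=\frac{N-n}{n}\to0,\qquad \frac{N-n}{(\log n)^2}\to\infty.
\end{equation}
No density is required. Define
$$
K_\alpha:=\frac{1}{2\Gamma(1+\frac2\alpha)}\left(\frac{\Gamma(1-\frac\alpha2)}{\Gamma(1+\frac\alpha2)}\right)^{1/\alpha},\qquad
\epsilon_c:=\alpha\,\Gamma\Big(1+\frac2\alpha\Big)\left(\frac{2-\alpha}{2\log n}\right)^{\frac{2-\alpha}{\alpha}}.
$$

\begin{theorem}\label{thm:main}
Under \eqref{hyp},
$$
\frac{\sigma_{min}(X)}{K_\alpha\, n^{1/\alpha}\,\mathsf F_n}\to1\ \text{ in probability},\qquad
\mathsf F_n:=\begin{cases}\epsilon,&\epsilon\leq\epsilon_c,\\ \sqrt{\epsilon_c(2\epsilon-\epsilon_c)},&\epsilon>\epsilon_c.\end{cases}
$$
\end{theorem}

For $\epsilon\leq\epsilon_c$ we thus have $\sigma_{min}(X)\sim K_\alpha n^{1/\alpha-1}(N-n)$. This is a Bai--Yin law, and it contains no logarithm although the variance is infinite. The logarithm of Theorem \ref{thm:han} enters only when $N-n$ exceeds $n\epsilon_c$.

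\subsection{The bottom singular vector}
Put $w_n:=0$ if $\epsilon\leq\epsilon_c$, and $w_n:=2(\epsilon-\epsilon_c)/(2\epsilon-\epsilon_c)$ otherwise.

\begin{theorem}\label{thm:vec}
Assume \eqref{hyp}, fix $h>0$, and let $\mathbf v$ be a unit vector with $\|X\mathbf v\|=\sigma_{min}(X)$. With probability tending to one there is a set $I\subset[n]$ such that
$$|I|\leq n^h,\qquad \big|\|\mathbf v_I\|^2-w_n\big|\leq h,\qquad \max_{j\notin I}|\mathbf v_j|\leq h.$$
\end{theorem}

In particular $\|\mathbf v\|_\infty\to0$ up to and including the critical point. Beyond it the localized mass rises continuously from $0$ to $1$.

\begin{remark}
\begin{enumerate}
\item Adding rows increases $\sigma_{min}$, and $\epsilon$ may tend to zero arbitrarily slowly. Hence, for our entry laws, $n^{1/\alpha}(\log n)^{\frac{\alpha-2}{2\alpha}}/\sigma_{min}(X)$ is tight when $N\geq\delta n$. So the upper bound in Theorem \ref{thm:han} has the correct order, as expected in \cite{Han}.
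\item We do not treat the window $N-n=O(\log^2n)$ or the fluctuations of $\sigma_{min}(X)$, and we do not show that $I$ can be taken to be a single coordinate.
\end{enumerate}
\end{remark}

\subsection{Related work and method}
The transition resembles that of Baik, Ben Arous and P\'ech\'e \cite{BBP}. A closer relative is the emergence of outliers in Erd\H os--R\'enyi graphs of logarithmic degree \cite{ADK,TY}. In our case the outlier is produced by short columns, and the control parameter is the shape of the matrix.

The lower bound in \cite{Han} compares the small entries of $X$ with Gaussian ones through the universality theorem of \cite{BvH}; see \cite{BKNPW,Tr26} for recent developments around such inequalities. The error in that comparison is additive, and is much larger than the singular values we study. We instead insert the small entries one at a time and move the spectral parameter so that the resolvent is a submartingale. This adapts the barrier method of \cite{BSS} and the method of characteristics \cite{vSW} to a jump process. The splitting into large and small entries follows \cite{BLX,Han}. The cavity equations with stable weights go back to \cite{BAG,BDG}, and the Gaussian representation in Lemma \ref{lem:sb} is from \cite{BG}.

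\section{Proof outline of main results}

We write w.h.p.\ for ``with probability tending to one'', and we pass to subsequences freely. Constants $c,C$ may depend on every fixed parameter, and $\plog$ denotes a quantity bounded by $(\log n)^C$. The nuclear and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_{HS}$.

\subsection{Normalization and resolvents}
Let $\beta=\alpha/2$ and $\gamma=\beta/(1-\beta)$. Set $A=(\Gamma(1-\beta)n)^{-1/\alpha}X$, and let $\mu$ be the law of its entries. Let $S>0$ satisfy $\E e^{-\theta S}=e^{-\theta^\beta}$, so that $\E S^{-s}=\Gamma(1+s/\beta)/\Gamma(1+s)$. Define
$$
\fc:=\E S^{-1}=\Gamma(1+1/\beta),\qquad \kappa:=\fc\,\Gamma(1+\beta)^{1/\alpha},\qquad\text{so that}\quad \E S^{-\beta}=(\fc/\kappa)^{2\beta}.
$$
Put $s_n:=\beta((1-\beta)/\log n)^{1/\gamma}$. Then $\epsilon_c=2\fc s_n$ and
\begin{equation}\label{legendre}
s_n^{-\gamma}\sup_{\vartheta>0}(\vartheta^\beta-z\vartheta)=z^{-\gamma}\log n\qquad(z>0).
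\end{equation}
Finally let
$$\ell:=\min\{s_n,\epsilon/(2\fc)\},\qquad u_*:=\fc\ell,\qquad \lambda_*:=u_*(\epsilon-u_*)/\kappa^2.$$
Theorem \ref{thm:main} says that $\sigma_{min}(A)^2/\lambda_*\to1$. Note that $\ell\to0$ and $n\ell/\log^2n\to\infty$.

Given a matrix $Y$, call $(p,\Lambda)$ \emph{admissible} if $p\succ0$ and $Y^*p^{-1}Y-\Lambda\succ0$. Usually $p$ and $\Lambda$ are scalars, and then this means $\sigma_{min}(Y)^2>p\Lambda$. Define
$$
G:=(Y^*p^{-1}Y-\Lambda)^{-1},\qquad \Pi:=p^{-1}-p^{-1}YGY^*p^{-1},$$
$$
\cG:=\begin{pmatrix}p&Y\\Y^*&\Lambda\end{pmatrix}^{-1}=\begin{pmatrix}\Pi&p^{-1}YG\\GY^*p^{-1}&-G\end{pmatrix}.
$$
The letter $i$ indexes rows of $Y$, $j$ indexes columns, and $a,b$ index either. Superscripts $(I)$ and $[I]$ indicate deleted rows and deleted columns. For a symmetric matrix $B$ we write
$$\av B:=n^{-1}\tr B,\qquad [B]:=\Big(n^{-1}\sum_a(B_{aa})_+^\beta\Big)^{1/\beta}.$$
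By H\"older's inequality, $|[B]^\beta-[B']^\beta|\leq C(\|B-B'\|_1/n)^\beta$. We use the following elementary facts.

\begin{itemize}
\item[(R1)] For an $N\times n$ matrix and scalar parameters, $p\av\Pi+\Lambda\av G=\epsilon$.
\item[(R2)] Let $Y_I$ be the submatrix formed by a set $I$ of rows, respectively columns. Then $(\Pi_{II})^{-1}=p+Y_IG^{(I)}Y_I^*$, respectively $(G_{II})^{-1}=Y_I^*\Pi^{[I]}Y_I-\Lambda$.
\item[(R3)] Lowering $p$ or $\Lambda$ preserves admissibility and increases $\cG$ in the positive semidefinite order. Deleting the index $a$ replaces $\cG$ by $\cG-\cG e_ae_a^*\cG/\cG_{aa}$.
\item[(R4)] If $p,-\Lambda\succeq\eta>0$, then $\Pi=(p+Y|\Lambda|^{-1}Y^*)^{-1}\succ0$, $\|\cG\|\leq1/\eta$, and $\eta\|\cG e_a\|^2\leq|\cG_{aa}|$.
\item[(R5)] $(Yf+z)^*p^{-1}(Yf+z)-f^*\Lambda f=z^*\Pi z+\|G^{-1/2}(f+GY^*p^{-1}z)\|^2$.
\end{itemize}
For the bounds in (R4), note that $\operatorname{diag}(1,-1)\cG^{-1}$ has symmetric part $\operatorname{diag}(p,|\Lambda|)$.

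\subsection{Resampling}\label{sec:res}
Fix a large constant $M$ and let $q_1=(\log n)^{-2-5/\gamma}$. We choose a band $\mathsf J$ of small values, and two thresholds $L_r,L_c$, according to the size of $\ell$.

\emph{Case I: $\ell\leq q_1^2$.} Take $q=q_1$, $\mathsf J=\{q/2\leq|x|\leq q\}$ and $L_r=L_c=(\log n)^{2/\gamma}$.

\emph{Case II: $\ell>q_1^2$.} Take $q=M\ell^{1/(2-\alpha)}$, $\mathsf J=\{q/M^2\leq|x|\leq q\}$, $L_r=(\log\log n)^{2/\gamma}$ and $L_c=(\log n)^{0.9/\gamma}$.

In both cases $1/q\leq\plog$ and $\ell L_c\to0$. The quantity $r:=qL_r^2L_c^{1/2}$ satisfies
\begin{equation}\label{r}
r=(\log n)^{-2}\ \text{ in Case I},\qquad r^2\leq(\log n)^{-1-c}\ \text{ and }\ \ell/q^2\geq c\log n\ \text{ in Case II}.
\end{equation}

Let $\mathsf T=[-q^2,q^2]$. For $\varsigma\in(0,1]$ define $\rho$ by $(e^\rho-1)\mu(\mathsf T)=\varsigma\mu(\mathsf J)$. Let $\mu_0$ be the probability measure equal to $e^\rho\mu$ on $\mathsf T$, to $(1-\varsigma)\mu$ on $\mathsf J$, and to $\mu$ elsewhere. Let $A_0$ have i.i.d.\ entries of law $\mu_0$.

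Give each position an independent Poisson clock of rate $\rho$. A position is \emph{free} if its current entry lies in $\mathsf T$, and \emph{occupied} otherwise. When the clock of a free position rings, its entry is replaced by an independent sample of $\mu(\cdot\,|\mathsf J)$. This defines $(A_s)_{0\leq s\leq1}$. By construction $A_1$ has the law of $A$, and we identify the two.

Put $t:=n\rho\int x^2\mu(dx|\mathsf J)$. In Case II we take $\varsigma=1$, which gives $t\asymp\ell$. In Case I we choose $\varsigma$ so that $t=M\ell$, which is possible because $\ell\ll q^{2-\alpha}$. In both cases $\rho q^2\asymp\ell/n$, and $t/\ell$ is as large as we wish if $M$ is large.

\subsection{Two key estimates}
The first estimate describes the diagonal of the resolvent at the scale of the smallest singular values.

\begin{Proposition}\label{prop:cav}
Let $Y$ be $A$ or $A_0$, and let $p\asymp\epsilon$ and $|\Lambda|\asymp\ell$ be deterministic. If $\Lambda>0$, assume that $\sigma_{min}(Y^{(\{1,2\})})^2\geq(1+c)p\Lambda$ w.h.p. Then $\av G$ and $\av\Pi$ are bounded above and away from zero in probability, and
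$$\av G\av\Pi\to\kappa^2,\qquad[\Pi]\av G\to\fc,\qquad[G]\av\Pi\to\fc$$
in probability. Moreover, the empirical law of the numbers $\fc\,\Pi_{ii}/\av\Pi$ converges in probability to the law of $1/S$.
\end{Proposition}

Here is a heuristic derivation of Theorem \ref{thm:main}. With $u=\Lambda\av G$, (R1) and Proposition \ref{prop:cav} give $p\Lambda\approx u(\epsilon-u)/\kappa^2$. By (R2), $1/G_{jj}\approx[\Pi]S_j-\Lambda$, where the $S_j$ behave like independent copies of $S$. The least of them is close to $s_n$. Positivity of $G$ thus requires $u\leq\fc s_n$, and the maximum of $u(\epsilon-u)$ under this constraint is attained at $u_*$.

The difficulty is to exclude every smaller singular value. The second estimate does this, in a form that also controls the singular vector.

\begin{Proposition}\label{prop:low}
Fix $h\in(0,1/2)$. W.h.p.\ there are sets $E'\subset E\subset[n]$, with $|E'|\leq n^{(\gamma+1)h}$, such that every unit vector $f$ satisfies:
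\begin{itemize}
\item[(a)] $\kappa^2\|Af\|^2\geq(\epsilon-u)\big(u\|f_{E^c}\|^2+u_*\|f_E\|^2-h^2u_*\big)$ for $u=(1\pm h)u_*$;
\item[(b)] $\|Af\|^2\geq\lambda_*\big(1+h\|f_{E\setminus E'}\|^2-h^2\big)$;
\item[(c)] if $\|Af\|^2\leq2\lambda_*$, then $\|f_{E^c}\|_\infty\leq h$.
\end{itemize}
\end{Proposition}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:low}(b) gives $\sigma_{min}(A)^2\geq(1-o(1))\lambda_*$ w.h.p. The same holds for submatrices obtained by deleting $o(N-n)$ rows and columns, since they also satisfy \eqref{hyp}. Proposition \ref{prop:cav} therefore applies to them whenever $p\Lambda\leq(1-c)\lambda_*$. For the upper bound we may assume that $\epsilon/\epsilon_c$ converges in $[0,\infty]$.

\emph{The limit is at most $1$.} Then $\lambda_*\sim p^2$ with $p=\epsilon/(2\kappa)$. Fix a small $\eta>0$. For $k=1,2$ let $G_k$ correspond to $\Lambda=(1-k^2\eta^2)p$. Solving (R1) together with $\av G\av\Pi=\kappa^2+o(1)$ gives $\kappa/\av{G_k}=1\pm k\eta+o(1)$. Whatever the signs, $|\av{G_1}/\av{G_2}-1|\geq\eta/2$ w.h.p. On the other hand, if $\sigma_{min}(A)^2\geq(1+\delta)p^2$, then $G_2\preceq G_1\preceq(1+3\eta^2/\delta)G_2$. For $\eta<\delta/6$ these statements are incompatible, so w.h.p.\ $\sigma_{min}(A)^2<(1+\delta)p^2$.

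\emph{The limit exceeds $1$.} Now $\ell=s_n$. Set aside $\lfloor(N-n)/\log n\rfloor=n^{1-o(1)}$ columns. Compute $\Pi$ for the remaining matrix at $p=(\epsilon-u_*)/\kappa$ and $\Lambda=(1-\eta^2)u_*/\kappa$. With $\upsilon=\av\Pi/\kappa$, (R1) and Proposition \ref{prop:cav} give
$$(\upsilon-1)\big((\epsilon-u_*)\upsilon-u_*\big)=\eta^2u_*+o(\epsilon).$$
Since $\epsilon-u_*\geq u_*$, we get $\upsilon\leq1+\eta+o(1)$. Hence $c\leq[\Pi]\leq(1+2\eta)\fc/\kappa$ w.h.p. Also $\|\Pi\|\leq\plog$.

Condition on such a $\Pi$. Let $y$ be one of the columns set aside, and put $Z=\sum_iy_i^2(\Pi_{ii})_+/([\Pi]s_n)$. By Karamata's Tauberian theorem, $n(1-\E e^{-\theta y_1^2})\sim\theta^\beta$ uniformly for $0<\theta\leq n$. So for every fixed $\vartheta>0$,
$$s_n^\gamma\log\E\exp(-\vartheta s_n^{-\gamma}Z)\to-\vartheta^\beta.$$
The limit is differentiable, so $Z$ concentrates at $\beta\vartheta^{\beta-1}$ under the corresponding exponential tilt. Undoing the tilt and using \eqref{legendre}, we obtain $\PP(Z\leq1+\eta)\geq n^{-1+c}$.

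Given the $|y_i|$, the off-diagonal part of $y^*\Pi y$ is a centered Rademacher chaos of degree two. By equivalence of its second and fourth moments, it is nonpositive with probability at least an absolute constant. The columns set aside are independent, so w.h.p.\ one of them satisfies
$$y^*\Pi y\leq\Lambda':=(1+\eta)(1+2\eta)u_*/\kappa.$$
Apply (R5) with $z=y$ and the minimizing $f$. Since $\Lambda\leq\Lambda'$, this gives $\sigma_{min}(A)^2\leq p\Lambda'=(1+\eta)(1+2\eta)\lambda_*$. As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vec}]
Apply Proposition \ref{prop:low} with a small $h$ and $f=\mathbf v$. By Theorem \ref{thm:main}, w.h.p.\ $\|A\mathbf v\|^2\leq(1+h^2)\lambda_*$. Let $\zeta=u_*/(\epsilon-u_*)=1-w_n$. Part (a) gives
$$(1\mp h\zeta)\big(1\pm h\|\mathbf v_{E^c}\|^2-h^2\big)\leq1+h^2.$$
Using both signs, we find $|\|\mathbf v_{E^c}\|^2-\zeta|\leq4h$. Part (b) gives $\|\mathbf v_{E\setminus E'}\|^2\leq2h$, and part (c) gives $\|\mathbf v_{E^c}\|_\infty\leq h$. Since $h$ is arbitrary, the theorem follows with $I=E'$.
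\end{proof}

\section{Proof of technical results}

Sections \ref{sec:anti} and \ref{sec:cav} prove Proposition \ref{prop:cav}. Sections \ref{sec:prune} to \ref{sec:end} prove Proposition \ref{prop:low}.

\subsection{Anti-concentration: preliminary results}\label{sec:anti}
If $x$ has law $\mu$ or $\mu_0$, then
\begin{gather}
n\,\E\min\{\theta x^2,1\}\leq C\theta^\beta\quad(\theta\geq0),\label{e1}\\
n(1-\E e^{-\theta x^2})=(1+o(1))\theta^\beta+o(\theta)\quad\text{uniformly in }0\leq\theta\leq n,\label{e2}\\
|\E\cos(vx)|\leq\exp(-c|v|^\alpha/n)\quad(|v|\leq cn^{1/\alpha}).\label{e3}
\end{gather}
The first bound follows from the tail assumption. The second is Karamata's theorem for $\mu$, and removing mass from $\mathsf J$ changes its left side by $O(t\theta)$. For the third, one of the sets $\{w/2\leq|x|\leq w\}$, with $w=1/|v|$ or $w=1/(4M^2|v|)$, avoids $\mathsf J$. That set has mass at least $c|v|^\alpha/n$, and $1-\cos(vx)\geq c$ on it. Also $\E\cos(vx)\geq0$ in this range of $v$.

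In the next two lemmas, $y$ and $y'$ are independent vectors with at most $2n$ i.i.d.\ coordinates of law $\mu$ or $\mu_0$, and $B$ is deterministic and symmetric.

\begin{lemma}\label{lem:sb}
If $B\succeq0$ and $n[B]\geq\|B\|\log^2n>0$, then for all $L>0$,
$$\PP(y^*By\leq[B]/L)\leq C\exp(-c\min\{L^\gamma,\log^2n\}).$$
\end{lemma}

\begin{proof}
Assume $[B]=1$ and let $g\sim N(0,B)$. The set $I=\{i:B_{ii}^\beta\geq1/4\}$ satisfies $\sum_IB_{ii}^\beta\geq n/2$. Consider
$$\varphi(g):=\frac1n\sum_{i\in I}B_{ii}^\beta\min\{g_i^2/B_{ii},1\}\leq\frac1n\sum_i|g_i|^\alpha.$$
Its mean is at least $c$. As a function of a standard Gaussian vector, its squared Lipschitz constant is at most $4\|B\|n^{-2}\sum_IB_{ii}^{2\beta-1}\leq C/\log^2n$. Hence, outside an event of probability $Ce^{-c\log^2n}$, we have $\varphi(g)\geq c$ and $\max_ig_i^2\leq n$. For $\theta\leq\plog$, \eqref{e3} now gives
$$\E e^{-\theta y^*By}=\E_g\prod_i\E_x\cos(\sqrt{2\theta}g_ix)\leq e^{-c\theta^\beta}+Ce^{-c\log^2n}.$$
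For $L^\gamma\leq\log^2n$, apply Markov's inequality with $\theta$ a small multiple of $L^{1/(1-\beta)}$. Larger $L$ follow by monotonicity.
\end{proof}

\begin{lemma}\label{lem:qf}
Suppose $\|B\|=o(n)$, $\|B\|_1=O(n)$, $\sum_i(B_{ii})_-=o(n)$ and $[B]\to a$. Then $(y^*By,y'^*By',y^*By')$ converges in law to $(aS,aS',0)$, where $S'$ is an independent copy of $S$.
\end{lemma}

\begin{proof}
By \eqref{e1}, truncating all coordinates at a constant $L$ changes the vectors with probability $O(L^{-\alpha})$, and leaves variances $O_L(1/n)$. After truncation, $y^*By'$ and the off-diagonal parts of the two quadratic forms have second moments $O_L(\|B\|\|B\|_1/n^2)=o(1)$. The negative diagonal entries contribute $o(1)$ in mean. By \eqref{e2}, the Laplace transform of $\sum_iy_i^2(B_{ii})_+$ tends to $e^{-(a\theta)^\beta}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cav}}\label{sec:cav}
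W.h.p., $\|G\|+\|\Pi\|\leq C/\ell=o(n)$ for $Y$ and for its minors with the first two rows or columns deleted. These deletions have bounded rank, so they change $G$ and $\Pi$ by $o(n)$ in nuclear norm.

\emph{Step 1: a priori bounds for $\Lambda<0$.} Let $a_0=C\log^2n/(n\ell)$, which tends to zero. By (R2) and (R3), $\Pi_{11}\leq1/(y^*G^{(1)}y)$, where $y$ is the first row, and $[G]\leq[G^{(1)}]$. Apply Lemma \ref{lem:sb} conditionally on $G^{(1)}$, using the deterministic bound $[G]\Pi_{11}\leq C\ell^{-2}\leq n^2$ for the far tail. Argue in the same way for columns. By exchangeability we obtain
\begin{equation}\label{ui}
\E\Big[[G]^2\,\frac1n\sum_i\Pi_{ii}^2\,;\,[G]\geq a_0\Big]+\E\Big[[\Pi]^2\,\frac1n\sum_jG_{jj}^2\,;\,[\Pi]\geq a_0\Big]\leq C.
\end{equation}

By (R1), $\av\Pi\geq\epsilon/p\geq c$. So \eqref{ui} shows that $[G]$ is tight. Then $\sum_jy_j^2G^{(1)}_{jj}$ is tight by \eqref{e1}. This sum is the mean of $y^*G^{(1)}y$ over the signs of $y$, so $1/\Pi_{11}$ is tight by (R2). By exchangeability, $1/[\Pi]$ is tight.

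Now \eqref{ui} shows that $n^{-1}\sum_jG_{jj}^2$ is tight. Then so are $\av\Pi$, by (R1), and $[\Pi]$. The argument just used, applied to a column, shows that $1/[G]$ is tight. A last use of \eqref{ui} shows that $n^{-1}\sum_i\Pi_{ii}^2$ is tight.

\emph{Step 2: a priori bounds for $\Lambda>0$.} The singular value decomposition and the assumed gap give, w.h.p.,
$$G(-\Lambda)\preceq G(\Lambda)\preceq CG(-\Lambda),\qquad|\Pi(\Lambda)|\preceq C\,\Pi(-\Lambda).$$
So for either sign of $\Lambda$, the quantities $[G]$, $1/[G]$, $n^{-1}\sum G_{jj}^2$, $n^{-1}\sum\Pi_{ii}^2$ and $n^{-1}\|\Pi\|_1$ are tight.

\emph{Step 3: the limit.} Apply (R2) to the first two rows, and Lemma \ref{lem:qf} conditionally on the minor. Since $p\to0$, the pair $([G]\Pi_{11},[G]\Pi_{22})$ converges in law to $(1/S,1/S')$. By exchangeability and a second moment computation, the empirical law of $[G]\Pi_{ii}$ converges in probability to that of $1/S$. The bound on $\sum\Pi_{ii}^2$ provides uniform integrability, so
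$$[G]\av\Pi\to\fc,\qquad[G][\Pi]\to\fc^2/\kappa^2,\qquad n^{-1}\sum_i(\Pi_{ii})_-\to0.$$
The last fact allows us to apply Lemma \ref{lem:qf} to the first two columns. Since $\Lambda\to0$, the same reasoning gives $[\Pi]\av G\to\fc$. Combining these limits proves the proposition. \qed

\subsection{Setting aside light rows and columns}\label{sec:prune}
Fix $h$. Choose $\delta>0$ small in terms of $h$ and $\alpha$, and then $M$ large. Fix one of the three values $u\in\{u_*,(1\pm h)u_*\}$. We use two paths of parameters:
\begin{gather*}
p_s=\frac{\epsilon-u}{\kappa}+(1-s)t\kappa-s\delta\ell,\qquad\Lambda_s=\frac u\kappa-(1-s)t\kappa-s\delta\ell,\\
p^+=\frac{\epsilon}{8\kappa},\qquad\Lambda_s^+=-(2-s)C_*\ell.
\end{gather*}
The first path starts at $\Lambda_0\leq-\ell$ and ends near the point we want to reach. The second serves only to bound $\cG$ from above.

Apply (R1) and Proposition \ref{prop:cav} to $A_0$. At $(p_0,\Lambda_0)$, the equations $xy=\kappa^2$ and $p_0y+\Lambda_0x=\epsilon$ have the unique positive solution $x=y=\kappa$. Hence
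\begin{equation}\label{init}
\av G\to\kappa,\qquad\av\Pi\to\kappa,\qquad\text{the empirical law of }\Pi_{ii}\text{ tends to that of }\kappa/(\fc S).
\end{equation}
At $(p^+,\Lambda_0^+)$ the same equations give $\av\Pi\leq C_\alpha\sqrt{C_*}$ w.h.p., with $C_\alpha$ depending only on $\alpha$. We fix $C_*$ so large that, at this point and w.h.p.,
\begin{equation}\label{initplus}
t(\av\Pi+2)\leq C_*\ell,\qquad\av G\geq c.
\end{equation}
We also arrange that $p^+\leq p_s$ and $\Lambda_s^+\leq\Lambda_s-\delta\ell$ for all $s$.

Partition $[n]$ into at most $\lceil\ell^{-2}\rceil$ blocks $V$ of size at most $\lceil\ell^2n\rceil$. For $U\subset[n]$ let $F(U)=\{i:\Pi^{[U]}_{ii}>L_r\}$, computed for $A_0$ at $(p^+,\Lambda_0^+)$. Define
$$F:=\bigcup_VF(V),\qquad E:=\{j:G^{(F)}_{jj}>L_c\},$$
where $G^{(F)}$ is computed for $A_0$ at $(\epsilon/\kappa+t\kappa,-\delta\ell)$. These sets depend on $A_0$ but not on $u$. We will discard the rows in $F$ and treat the columns in $E$ last.

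\begin{lemma}\label{lem:prune}
In Case I, w.h.p.\ $F=E=\emptyset$. In Case II, w.h.p.\ $|F|=o(n\ell)$ and $|E|\leq\phi n$, where $\phi:=\exp(-(\log n)^{0.8})$.
\end{lemma}

\begin{proof}
Put $F_V=\bigcup_{V'}F(V\cup V')$. By (R3) it contains $F$, and it does not depend on the columns in $V$.

W.h.p.\ $[G]\geq c$ at $(p^+,\Lambda_0^+)$. Deleting one row and two blocks of columns changes $G$ by $o(n)$ in nuclear norm. So w.h.p.\ all these minors satisfy $[G^{(i)[V\cup V']}]\geq c/2$, a condition that does not involve row $i$. By (R2) and Lemma \ref{lem:sb}, the probability that this condition holds and $i\in F(V\cup V')$ is at most $C\exp(-cL_r^\gamma)$. Sum over $i,V,V'$. We find that w.h.p.\ $\bigcup_VF_V$ is empty in Case I and has size $o(n\ell)$ in Case II.

Now work at $(\epsilon/\kappa+t\kappa,-\delta\ell)$. Let $j\in V$, and let $y$ be column $j$ without the rows $F_V$. Then
$$G^{(F)}_{jj}\leq G_{jj}^{(F_V)}\leq1/(y^*\Pi^{(F_V)[j]}y).$$
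The matrix $\Pi^{(F_V)[j]}$ is independent of column $j$. W.h.p., for all $j$, it differs from $\Pi$ by $o(n)$ in nuclear norm, and so $[\Pi^{(F_V)[j]}]\geq c$. By Lemma \ref{lem:sb}, the expectation of $|E|$ on this event is at most $Cn\exp(-cL_c^\gamma)$. Markov's inequality concludes the proof.
\end{proof}

Let $Y_s$ be the $F^c\times E^c$ submatrix of $A_s$. Let $H$ be the $F^c\times E$ submatrix of $A_0$, and put $Q=HH^*/(\delta\ell)$. Define
$$\cG_s:=\cG\text{ for }(Y_s,\,p_s+Q,\,\Lambda_s),\qquad\cG_s^+:=\cG\text{ for }(Y_s,\,p^++Q,\,\Lambda_s^+).$$
By Schur complementation, adding $Q$ amounts to keeping the columns $H$ with $\Lambda=-\delta\ell$ on them. Since $|E|+|F|=o(n\ell)$, all these modifications change the initial matrices $G$ and $\Pi$ by $o(n)$ in nuclear norm. So \eqref{init} holds for $\cG_0$, and \eqref{initplus} holds for $\cG_0^+$ up to $o(1)$.

Put $m_a:=1+|(\cG_0)_{aa}|$. Then w.h.p.
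\begin{equation}\label{m}
\begin{gathered}
m_i\leq2L_r,\qquad m_j\leq2L_c,\qquad\sum_am_a\leq Cn,\\
|(\cG_0^+)_{aa}|\leq Cm_a,\qquad|(\cG_0)_{ab}|\leq\sqrt{L_rm_am_b}.
\end{gathered}
\end{equation}
The first two bounds follow from (R3) and the definitions of $F$ and $E$, and the third from \eqref{init}. The fourth holds because the two initial parameter pairs are comparable. The last is the Cauchy--Schwarz inequality within the blocks $\Pi$ and $G$. Across the blocks, (R3) gives $(\cG_0)_{ij}^2\leq G_{jj}\Pi^{[j]}_{ii}\leq L_rG_{jj}$.

Two further facts hold w.h.p., by \eqref{e1} and Chernoff's bound. The free entries of $A_0$ have sum of squares at most $n$. No row or column of $A_1$, and hence of any $A_s$, has more than $q^{-4}$ occupied positions. From now on we condition on an $A_0$ for which all of the above holds, the last fact with conditional probability tending to one.

\subsection{Inserting the small entries}\label{sec:flow}
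Let $\omega\to\infty$ so slowly that $\omega\leq\log\log n$ and $\omega^3\log^2n=o(n\ell)$. Let
$$\Xi:=\{m_a^{-1/2}e_a\pm m_b^{-1/2}e_b\},\qquad\Psi_s:=1+\ell\|\cG_s\|_{HS}^2/n,$$
where $a=b$ is allowed. Let $\tau$ be the first time at which one of the following occurs:
\begin{itemize}
\item[(i)] $\xi^*(\cG_s-\cG_0)\xi\leq-1/\omega$ or $\xi^*(\cG_s^+-\cG_0^+)\xi\geq1/\omega$ for some $\xi\in\Xi$;
\item[(ii)] $\Psi_s\geq\omega$;
\item[(iii)] some row or column has more than $q^{-4}$ occupied positions.
\end{itemize}

\begin{Proposition}\label{prop:flow}
W.h.p.\ $\tau>1$, and $(p_s+Q,\Lambda_s)$ is admissible for $Y_s$ for all $s\leq1$.
\end{Proposition}

\begin{proof}
We drop the index $s$ and work before $\tau$.

\emph{Step 1: a priori bounds.} As long as the parameters are admissible, $\cK:=\cG^+-\cG\succeq0$ by (R3). By (i) and \eqref{m}, $\cK_{aa}\leq Cm_a$. For $\xi\in\Xi$,
$$-1/\omega\leq\xi^*(\cG-\cG_0)\xi\leq\xi^*(\cG^+-\cG_0)\xi\leq1/\omega+\xi^*\cK_0\xi\leq C.$$
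By polarization,
\begin{equation}\label{ent}
|\cG_{aa}|+|\cG^+_{aa}|\leq Cm_a,\qquad|\cG_{ab}|+|\cG^+_{ab}|\leq C\sqrt{L_rm_am_b}.
\end{equation}
By (R4), $\|\cG^+\|\leq C/\ell$ and $\|\cG^+e_a\|^2\leq Cm_a/\ell$. Also $\|\cK\xi\|^2\leq\|\cK\|\,\xi^*\cK\xi$. Together with (ii), this gives
\begin{equation}\label{vec}
\|\cG\xi\|^2+\|\cG^+\xi\|^2+\|\cG\|_{HS}+\|\cG^+\|_{HS}\leq C\sqrt{\omega n/\ell}=o\Big(\frac{n}{\omega\log n}\Big).
\end{equation}

\emph{Step 2: a single jump.} Suppose the entry at $(i,j)$ increases by $x$, so that $|x|\leq2q$. Write $\pi=\Pi_{ii}$, $g=G_{jj}$ and $k=\cG_{ij}$. The Woodbury formula gives the increment $-\cG T\cG$, where
\begin{equation}\label{jump}
T=\frac{x^2g\,e_ie_i^*-x^2\pi\,e_je_j^*+x(1+xk)(e_ie_j^*+e_je_i^*)}{D},\qquad D=(1+xk)^2+x^2\pi g.
\end{equation}
Here $D$ is the ratio of the determinants of $\cG^{-1}$ after and before the jump. By \eqref{ent}, $D=1+O(r)$, and the same is true for all values between $0$ and $x$. So no eigenvalue of $\cG^{-1}$ crosses zero during a jump. By (ii), none crosses zero between jumps. Admissibility is determined by the inertia of $\cG^{-1}$, so it persists up to and including time $\tau$. Formula \eqref{jump} and the bound on $D$ hold for $\cG^+$ as well.

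\emph{Step 3: the drift.} Let $\cL$ be the generator of the process, including the time derivative. Then $\cL\cG=\cG\cD\cG$, where
$$\cD=-\operatorname{diag}(\dot p,\dot\Lambda)-\rho\sum_{(i,j)\text{ free}}\E T.$$
At a free position with current entry $x'$ we have $x=\tilde x-x'$, where $\tilde x\sim\mu(\cdot|\mathsf J)$ and $|x'|\leq q^2$. Thus $\rho\E x^2=(1+o(1))t/n$. By \eqref{ent} and (iii), the diagonal entries of $\rho\sum\E T$ equal $t\av G+o(\ell)$ on rows and $-t\av\Pi+o(\ell)$ on columns, uniformly.

The function $b(x)=x(1+xk)/D$ has bounded derivative and is odd when $k=0$. So $|b(x)+b(-x)|\leq Cx^2|k|$, and the symmetry of $\tilde x$ gives $|\E b(x)|\leq C(q^2|k|+|x'|)$. The off-diagonal part of $\rho\sum\E T$ therefore has Hilbert--Schmidt norm at most $C\rho(q^2\|\cG\|_{HS}+\sqrt n)=o(\ell)$. Hence, in operator norm,
$$\cD=\operatorname{diag}\big(\delta\ell+t(\kappa-\av G),\ \delta\ell+t(\av\Pi-\kappa)\big)+o(\ell).$$
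By (i) and \eqref{init}, $\av G\leq\kappa+o(1)$ and $\av\Pi\geq\kappa-o(1)$. Therefore
\begin{equation}\label{drift}
c\ell\preceq\cD\preceq C\ell.
\end{equation}
The same computation gives $\cL\cG^+=\cG^+\cD^+\cG^+$ with
$$\cD^+=\operatorname{diag}\big(-t\av{G^+},\ t\av{\Pi^+}-C_*\ell\big)+o(\ell)\preceq-c\ell,$$
where we used (i) and \eqref{initplus}.

\emph{Step 4: event (i) is unlikely.} Fix $\xi\in\Xi$. Put $\psi=\cG\xi$ and $\theta=5\omega\log n$. By \eqref{ent} and \eqref{jump}, a jump of $\xi^*\cG\xi$ equals $J_1+J_2$, where
$$|J_1|\leq Cq|\psi_i\psi_j|\leq Cr,\qquad|J_2|\leq Cq^2(m_j\psi_i^2+m_i\psi_j^2)\leq Cr^2.$$
Since $\theta r^2\to0$,
$$e^{-\theta(J_1+J_2)}-1+\theta(J_1+J_2)\leq C\theta^2\big(J_1^2e^{C\theta r}+J_2^2\big).$$
Sum this over positions, using $\rho q^2\leq C\ell/n$ and $\sum_am_a\leq Cn$. With \eqref{drift} we get
$$
\frac{\cL e^{-\theta\xi^*\cG\xi}}{e^{-\theta\xi^*\cG\xi}}\leq\theta\ell\|\psi\|^2\Big(-c+C\theta e^{C\theta r}\frac{\|\psi\|^2}{n}+C\theta r^2\Big).
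$$
The middle term in the bracket is $o(1)$. In Case I this follows from \eqref{vec} and $\theta r\to0$. In Case II, $e^{C\theta r}=n^{o(1)}$ while $\|\psi\|^2\leq n^{1/2+o(1)}$.

So $e^{-\theta\xi^*\cG\xi}$, stopped at $\tau$, is a supermartingale. The same holds for $e^{\theta\xi^*\cG^+\xi}$. Each inequality in (i) thus occurs at time $\tau\leq1$ with probability at most $e^{-\theta/\omega}=n^{-5}$. There are $O(n^2)$ of them.

\emph{Step 5: event (ii) is unlikely.} Let $\Phi=\|\cG\|_{HS}^2$ and $\nu_a=\|\cG e_a\|^2$. Then
$$\cL\Phi=2\tr(\cG^3\cD)+\rho\sum\E\|\cG T\cG\|_{HS}^2.$$
Since $\cG\preceq\cG^+\preceq C/\ell$, we have $\cG^3\preceq-|\cG|^3+C\cG^2/\ell$. By \eqref{drift}, the first term is at most $-c\ell\tr|\cG|^3+C\Phi$. By \eqref{jump}, the second is at most
$$C\rho\sum_{i,j}\big(q^2\nu_i\nu_j+q^4m_j^2\nu_i^2+q^4m_i^2\nu_j^2\big)\leq\frac{C\ell\Phi^2}{n}+C\ell r^2\sum_a\frac{\nu_a^2}{m_a}.$$
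Now $\nu_a\leq2(\cK^2)_{aa}+Cm_a/\ell$ and $(\cK^2)_{aa}^2\leq\cK_{aa}(\cK^3)_{aa}\leq Cm_a(\cK^3)_{aa}$. Also $\tr|\cG^+|^3\leq Cn/\ell^2$. Therefore
$$\sum_a\nu_a^2/m_a\leq C\tr\cK^3+Cn/\ell^2\leq C\tr|\cG|^3+Cn/\ell^2.$$
As $r\to0$, the negative cubic term absorbs the positive one. We conclude that $\cL\Psi\leq C\Psi^2$. So $\Psi_s\exp(-C\int_0^s\Psi)$, stopped at $\tau$, is a nonnegative supermartingale. Its initial value is bounded, by (R4) and \eqref{m}.

On the other hand, \eqref{drift} gives $\cL\av\cG\geq c(\Psi-1)$. By \eqref{ent} and \eqref{jump}, $\av\cG$ is bounded up to and including time $\tau$. Hence $\E\int_0^{\tau\wedge1}\Psi_s\,ds\leq C$. It follows that $\sup_{s\leq\tau\wedge1}\Psi_s$ is tight, so w.h.p.\ it is smaller than $\omega$. Event (iii) was excluded in Section \ref{sec:prune}.
\end{proof}

We now step back slightly from the endpoint. Let $\bar\cG$, with blocks $\bar\Pi$ and $-\bar G$, correspond to $(Y_1,p_1+Q,\Lambda_1-\delta\ell)$. On the event of Proposition \ref{prop:flow} we have $\cG_1\preceq\bar\cG\preceq\cG_1^+$ and $\|\bar G\|\leq1/(\delta\ell)$. Moreover $\|(p_1+Q)^{-1/2}Y_1\bar G^{1/2}\|^2\leq1+\Lambda_1\|\bar G\|\leq C$. Consequently
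\begin{equation}\label{bar}
\begin{gathered}
\|\bar\cG\|\leq C/\ell,\qquad|\bar\cG_{ab}|\leq C\sqrt{L_rm_am_b},\\
\bar G_{jj}\leq CL_c,\qquad\bar\Pi_{ii}\geq(\cG_0)_{ii}-m_i/\omega.
\end{gathered}
\end{equation}

\subsection{The light columns}\label{sec:light}
In Case I there is nothing left to insert, so assume Case II. Let $W$ be the $F^c\times E$ submatrix of $A_1-A_0$. The clocks that determine it have not been used yet, and we condition on $\bar\cG$.

\begin{lemma}\label{lem:light}
W.h.p.\ there are numbers $Z_j$, $j\in E$, such that
\begin{equation}\label{diag}
\|W^*\bar\Pi W-\operatorname{diag}(Z_j)\|=o(\ell),\qquad\max_{j\in E^c}\Big\|W^*(\bar\cG_{ij})_{i\in F^c}\Big\|=o(1).
\end{equation}
Moreover $Z_j\geq(1-\delta)u_*/\kappa$ for all $j\in E$, and $Z_j\geq(1+h)u_*/\kappa$ outside a set of size at most $n^{(\gamma+1)h}$.
\end{lemma}

\begin{proof}
List the rings in $F^c\times E$ as points $(i_l,j_l)$, with samples $\tilde x_l\sim\mu(\cdot|\mathsf J)$. The expected number of repeated rings, and of rings at occupied positions, is at most $\phi\plog=o(1)$. So w.h.p.\ $W=\sum_lx_le_{i_l}e_{j_l}^*$ with $|x_l-\tilde x_l|\leq q^2$.

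By \eqref{r}, w.h.p.\ every column contains at most $C\ell/q^2$ points. Then there are at most $\phi n\plog$ points in all, and $\sum_{l:j_l=j}x_l^2\leq C\ell$ for every $j$. Given the $j_l$, the $i_l$ are independent and uniform on $F^c$. Define
$$Z_j:=\sum_{l:j_l=j}x_l^2\,\bar\Pi_{i_li_l},$$
so that $W^*\bar\Pi W-\operatorname{diag}(Z_j)=\sum_{l\neq l'}x_lx_{l'}\bar\Pi_{i_li_{l'}}e_{j_l}e_{j_{l'}}^*$. Call an entry of $\bar\cG$ \emph{large} if its modulus exceeds $\phi^{1/4}$. Each row of $\bar\cG$ has at most $\phi^{-1/2}\plog$ large entries.

\emph{Large entries.} Let $k=(\log n)^{1/4}$. For a fixed index $a$, the expected number of points $l$ with $\bar\cG_{ai_l}$ large is at most $\phi^{1/2}\plog$. Since $\phi^{k/3}\leq n^{-10}$, w.h.p.\ there are at most $k$ such points for every $a$.

Call $l\neq l'$ adjacent if $\bar\Pi_{i_li_{l'}}$ is large. Fix a column, expose the points of all other columns, and then expose its own points one by one. Each of these is adjacent to an earlier point with conditional probability at most $\phi^{1/2}\plog$. So w.h.p., for every column, this happens at most $k$ times. There are then at most $2k^2$ adjacent pairs $(l,l')$ with $l$ in a given column.

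By the Schur test, large entries contribute at most $Ck^2q^2L_r^{3/2}$ to the first norm in \eqref{diag}. This is $o(\ell)$ by \eqref{r}. They contribute at most $Ckr=o(1)$ to the second norm.

\emph{Small entries.} Let $B$ be $\bar\cG$ with its large entries set to zero. The Schur test applied to $\bar\cG-B$ gives $\|B\|\leq\phi^{-1/4}\plog$. By Chernoff's bound, $R:=\max_a\sum_lB_{ai_l}^2$ has expectation at most $\phi^{1/2}\plog$. So small entries contribute at most $C\sqrt{\ell R}=o(1)$ to the second norm in \eqref{diag}.

They contribute at most $C\ell\|\Gamma\|$ to the first norm, where $\Gamma=(B_{i_li_{l'}}\mathbf 1_{l\neq l'})$. For a uniformly random set $I$ of points, $\Gamma=4\,\E_I[P_I\Gamma P_{I^c}]$, where $P_I$ is the coordinate projection. Fix $I$ and the $i_{l'}$ with $l'\notin I$. The rows of $P_I\Gamma P_{I^c}$ indexed by $I$ are then independent. Their second moment matrices sum to a matrix of norm at most $\phi\plog\cdot\|B\|^2$ times the largest multiplicity of a row label, and this multiplicity has mean $O(\log n)$.

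The matrix Chernoff inequality \cite[Theorem 5.1.1]{Tr15} states that $\E\|\sum U_l\|\leq2\|\sum\E U_l\|+R\log d$ for independent $d\times d$ matrices with $0\preceq U_l\preceq R$. It yields $\E\|\Gamma\|^2\leq\phi^{1/2}\plog=o(1)$. This proves \eqref{diag}.

\emph{The diagonal.} By \eqref{bar}, $Z_j\geq(1-o(1))Z_j^0-o(\ell)$, where $Z_j^0=\sum_{l:j_l=j}\tilde x_l^2(\cG_0)_{i_li_l}$. Unconditionally on the $j_l$, this is a compound Poisson sum. Let $\nu$ be the symmetric measure with $\nu(|x|>s)=s^{-\alpha}/\Gamma(1-\beta)$, so that $\int(1-e^{-\vartheta x^2})\nu(dx)=\vartheta^\beta$. By \eqref{init}, for fixed $\vartheta>0$,
$$
-\ell^\gamma\log\E\exp\Big(-\vartheta\ell^{-\gamma}\frac{\kappa Z_j^0}{u_*}\Big)\to\E\int_{1/M\leq|x|\leq M}\Big(1-\exp\Big(-\frac{\vartheta\kappa^2x^2}{\fc^2S}\Big)\Big)\nu(dx).
$$
As $M\to\infty$, the right side increases to $\vartheta^\beta(\kappa/\fc)^{2\beta}\E S^{-\beta}=\vartheta^\beta$. Now use Markov's inequality, $\ell\leq s_n$ and \eqref{legendre}. For any fixed $z,\eta>0$ and $M$ large enough, we obtain
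$$\PP(Z_j^0\leq zu_*/\kappa)\leq n^{-z^{-\gamma}+\eta}.$$
Take $z=1-\delta/2$ and a union bound for the first assertion on $Z_j$. Take $z=1+h+\delta$, for which $z^{-\gamma}\geq1-\gamma(h+\delta)$, and Markov's inequality for the second.
\end{proof}

\subsection{Lower bounding the singular value: conclusion}\label{sec:end}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Let $f$ be a unit vector and put $z=Wf_E$, with $z=0$ in Case I. Discarding the rows in $F$ gives $\|Af\|\geq\|Y_1f_{E^c}+Hf_E+z\|$. For any vector $y$,
$$\|y+Hf_E\|^2/p_1+\delta\ell\|f_E\|^2\geq y^*(p_1+Q)^{-1}y.$$
Take $y=Y_1f_{E^c}+z$ and apply (R5). For every $j\in E^c$ we get
\begin{equation}\label{final}
\frac{\|Af\|^2}{p_1}\geq\Big(\frac u\kappa-2\delta\ell\Big)\|f_{E^c}\|^2-\delta\ell\|f_E\|^2+z^*\bar\Pi z+\frac{\big(f_j+\sum_i\bar\cG_{ji}z_i\big)^2}{\bar G_{jj}}.
\end{equation}
Here $p_1=(\epsilon-u)/\kappa-\delta\ell$ and $\ell=u_*/\fc$. By Lemma \ref{lem:light}, $z^*\bar\Pi z\geq\sum_{j\in E}(Z_j-o(\ell))f_j^2$. All of this holds w.h.p.\ for the three values of $u$ at once, with the same set $E$.

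Drop the last term in \eqref{final}. If $\delta$ is small in terms of $h$ and $\alpha$, the choice $u=(1\pm h)u_*$ gives (a). The choice $u=u_*$ gives (b), with $E'$ the exceptional set of Lemma \ref{lem:light}.

Finally, if $\|Af\|^2\leq2\lambda_*$, the last term in \eqref{final} is at most $C\ell$. By \eqref{bar} and \eqref{diag}, $|f_j|\leq C\sqrt{\ell L_c}+o(1)=o(1)$ uniformly in $j\in E^c$. This is (c).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADK} J. Alt, R. Ducatez and A. Knowles, Extremal eigenvalues of critical Erd\H os--R\'enyi graphs, Ann. Probab. 49 (2021).
\bibitem{BY} Z. D. Bai and Y. Q. Yin, Limit of the smallest eigenvalue of a large-dimensional sample covariance matrix, Ann. Probab. 21 (1993).
\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e, Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices, Ann. Probab. 33 (2005).
\bibitem{BKNPW} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and R. Wang, Matrix concentration and equivalent operators on Fock spaces, arXiv:2610.01982.
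\bibitem{BLX} Z. Bao, J. Lee and X. Xu, Phase transition for the bottom singular vector of rectangular random matrices, arXiv:2409.01819.
\bibitem{BSS} J. Batson, D. A. Spielman and N. Srivastava, Twice-Ramanujan sparsifiers, SIAM J. Comput. 41 (2012).
\bibitem{BDG} S. Belinschi, A. Dembo and A. Guionnet, Spectral measure of heavy tailed band and covariance random matrices, Comm. Math. Phys. 289 (2009).
\bibitem{BAG} G. Ben Arous and A. Guionnet, The spectrum of heavy tailed random matrices, Comm. Math. Phys. 278 (2008).
\bibitem{BG} C. Bordenave and A. Guionnet, Localization and delocalization of eigenvectors for heavy-tailed random matrices, Probab. Theory Related Fields 157 (2013).
\bibitem{BvH} T. Brailovskaya and R. van Handel, Universality and sharp matrix concentration inequalities, Geom. Funct. Anal. 34 (2024).
\bibitem{Han} Y. Han, The smallest singular value for rectangular random matrices with L\'evy entries, arXiv:2412.06246.
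\bibitem{Lou} M. Louvaris, Universality of the least singular value and singular vector delocalisation for L\'evy non-symmetric random matrices, Ann. Inst. Henri Poincar\'e Probab. Stat. 61 (2025).
\bibitem{RV} M. Rudelson and R. Vershynin, Smallest singular value of a random rectangular matrix, Comm. Pure Appl. Math. 62 (2009).
\bibitem{vSW} P. von Soosten and S. Warzel, Random characteristics for Wigner matrices, Electron. Commun. Probab. 24 (2019).
\bibitem{T15} K. Tikhomirov, The limit of the smallest singular value of random matrices with i.i.d. entries, Adv. Math. 284 (2015).
\bibitem{T16} K. Tikhomirov, The smallest singular value of random rectangular matrices with no moment assumptions on entries, Israel J. Math. 212 (2016).
\bibitem{TY} K. Tikhomirov and P. Youssef, Outliers in spectrum of sparse Wigner matrices, Random Structures Algorithms 58 (2021).
\bibitem{Tr15} J. A. Tropp, An introduction to matrix concentration inequalities, Found. Trends Mach. Learn. 8 (2015).
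\bibitem{Tr26} J. A. Tropp, Comparison theorems for the extreme eigenvalues of a random symmetric matrix, arXiv:2603.04365.
\end{thebibliography}

\end{document}
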